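# Locating the Mott transition of the one-dimensional Bose–Hubbard model from the entanglement entropy without logarithmic corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tips of the Mott lobes of the Bose–Hubbard chain have been located by extrapolating the maximum of a finite-size central charge $c^*(L)$, which is obtained from the von Neumann entropy. We use conformal perturbation theory and the renormalization group (RG) to derive the scaling function of $c^*$ near the Kosterlitz–Thouless (KT) point. The maximum converges to the transition as $1/\ln^5L$, rather than with the usual KT shift $1/\ln^2L$. We obtain the amplitude of this shift and its first correction. The fast convergence follows from the hidden SU(2) symmetry of the transition. The same symmetry gives a relation between the coupling derivative and the size derivative of $c^*$ that holds to all orders in the marginal couplings. It yields a crossing criterion that needs only ground-state entropies and has no logarithmic bias. The remaining error is of order $L^{-2}$, up to logarithmic factors.

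## I. Introduction

Ultracold bosons in a one-dimensional optical lattice can be tuned between a Mott insulator (MI) and a superfluid (SF). On a ring of $L$ sites they are described by the Bose–Hubbard Hamiltonian

$$
\hat H=-t\sum_{j=1}^L\big(\hat b_j^\dagger\hat b_{j+1}+\hat b_{j+1}^\dagger\hat b_j\big)+\frac U2\sum_{j=1}^L\hat n_j(\hat n_j-1).
\tag{1}
$$

We set $U=1$ and fix an integer filling $\rho=N/L$. The transition at $t=t_c$ is then of KT type [1,2], and the Mott gap closes as

$$
\Delta\sim\exp\big(-b/\sqrt{t_c-t}\,\big).
\tag{2}
$$

A ring of length $L$ cannot resolve this gap when $t_c-t\lesssim b^2/\ln^2L$. Pseudo-critical points therefore typically drift as $1/\ln^2L$, as happens for the fidelity susceptibility [3].

Estimates of $t_c$ have come from the Luttinger parameter [4], number fluctuations [5], the scaling of the gap [6], and the correlation length of matrix product states [7]. Fits to the KT flow remove the logarithmic corrections order by order [8]. Level spectroscopy removes all of them by using the hidden SU(2) symmetry of the transition [9,10]. It requires several energy levels, with different particle numbers or boundary conditions.

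Ejima *et al.* [11] worked instead with the ground-state von Neumann entropy $S_L(\ell)$ of a block of $\ell$ sites. Following Nishimoto [12], they evaluated

$$
c^*(L,t)=\frac{3\,[S_L(L/2-1)-S_L(L/2)]}{\ln\cos(\pi/L)},
\tag{3}
$$

which equals the central charge when the Calabrese–Cardy formula [13] holds. They observed a maximum at some $t_{\max}(L)$. A polynomial extrapolation of its position gave $t_c=0.305(3)$ for $\rho=1$ and $t_c=0.179(7)$ for $\rho=2$. The peak has also been used for other KT transitions [14]. To our knowledge, the law that governs $t_{\max}(L)$ has not been derived.

Two related results are known. The finite-size ground-state energy receives a correction that is cubic in the marginal couplings [15–17]. Cardy and Calabrese obtained the corresponding correction to the entropy of an interval in an infinite chain, for one marginal coupling [18]. Locating the transition requires, in addition, the dependence on the direction that crosses it.

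In the present paper we determine this dependence and use it to construct an estimator without logarithmic bias. The derivation is field-theoretical and is not a rigorous theorem about the lattice model. Its assumptions are listed in Sect. II A.

Sect. II treats the entropy in perturbation theory, and Sect. III contains the RG analysis. Sect. IV presents the scaling function, the position of the maximum, and the crossing criterion. Sect. V summarizes the results.

## II. Perturbative Approach

### A. Continuum limit

At integer filling, bosonization with $\hat b\sim e^{i\theta}$ leads to the sine-Gordon model [2],

$$
\hat H_{\rm eff}=\frac v{2\pi}\int dx\,\big[K(\partial_x\theta)^2+K^{-1}(\partial_x\phi)^2\big]+u\int dx\,\cos2\phi .
\tag{4}
$$

The transition occurs at $K=2$, which is $K_b=1/2$ in the notation of Ref. [11]. The velocity does not affect ground-state entropies, and we set $v=1$.

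At $K=2$, the chiral derivatives of $\phi$ and the fields $e^{\pm i(\phi+2\theta)}$ and $e^{\pm i(\phi-2\theta)}$ form two level-one SU(2) current algebras, $j^a$ and $\bar j^a$ [9]. Let $O_a\propto j^a\bar j^a$ for $a=1,2,3$, without summation. We choose the normalization and the overall sign so that

$$
\langle O_aO_b\rangle=\frac{\delta_{ab}}{|z_{12}|^4},\qquad
\langle O_1O_2O_3\rangle=\frac{2}{|z_{12}z_{13}z_{23}|^2}.
\tag{5}
$$

The factor 2 is the square of the structure constant $\sqrt2$ of the normalized currents. The sum $O_1+O_2$ is proportional to $\cos2\phi$, and $O_3$ changes $K$. The Euclidean action is therefore

$$
\mathcal A=\mathcal A_0+\sum_{a=1}^3\frac{g_a}{4\pi}\int d^2w\,O_a(w),\qquad g_1=g_2=g_\perp\ge0,\quad g_3=g_\parallel .
\tag{6}
$$

We make three standard assumptions.

1. Eq. (6) governs the long-distance behavior. Its couplings, defined at a fixed reference length $\Lambda$, are smooth functions of $t$.
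2. The model crosses the KT separatrix with nonzero slope. This is the content of Eq. (2).
3. The von Neumann entropy is the limit $n\to1$ of the replica expression.

The operators omitted from Eq. (6) give power corrections. Those of dimension three, such as $(\partial_x\phi)^3$, are odd under $(\phi,\theta)\to(-\phi,-\theta)$, which is a symmetry of Eq. (4). They first contribute at second order, and operators of dimension four contribute at first order.

There are also corrections from operators at the ends of the block [18]. For $n\to1$, the only allowed local field of dimension below two is the density, which is odd as well. A displacement of the end points is excluded by $S_L(\ell)=S_L(L-\ell)$.

All these terms, and the finite difference in Eq. (3), thus change $c^*$ by $O(L^{-2}\ln^pL)$ with some fixed $p$. We omit them until Sect. IV B.

### B. Symmetry constraints

The trace of the $n$th power of the reduced density matrix is $Z_n/Z_1^n$. Here $Z_n$ is the partition function on $n$ infinite cylinders joined along the block $[w_1,w_2]$. The map

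$$
z=\left(\frac{e^{2\pi iw/L}-e^{2\pi iw_1/L}}{e^{2\pi iw/L}-e^{2\pi iw_2/L}}\right)^{1/n}
\tag{7}
$$

sends this surface to the sphere. The ends of the cylinders become points at which the ground state inserts the identity operator.

The perturbation series of $Z_n$ therefore involves only correlators of the $O_a$ on the sphere. It is irrelevant that the individual currents are nonlocal in terms of the bosons.

These correlators have two symmetries. Rotating $j$ and $\bar j$ together permutes the $O_a$. Rotating $j$ alone by $\pi$ changes the signs of two of them. We regularize by keeping insertions a distance $a_0$ apart, which preserves both symmetries.

The nonuniversal constant in $S_L(\ell)$ cancels in Eq. (3). Hence $c^*$ is a power series in the running couplings $g_a(L)$, and this series has the same two symmetries. The invariant polynomials are generated by

$$
I_2=\sum_ag_a^2,\qquad I_3=g_1g_2g_3,\qquad I_4=\sum_{a<b}g_a^2g_b^2 .
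\tag{8}
$$

For $g_1=g_2=0$ the theory is a free boson, so $c^*=1$ for every $g_3$. On this line $I_3=I_4=0$, while $I_2\ne0$. No pure power of $I_2$ can occur, and

$$
c^*=1+A_3I_3+A_4I_4+O(g^5).
\tag{9}
$$

### C. Third-order term

To find $A_3$, write the metric of the replica surface as $e^{2\sigma(z)}|dz|^2$. Since $O_a$ has dimension two, the integral $\int d^2w\,O_a$ takes the same form in the coordinate $z$. The third-order contribution to $\ln Z_n$ is

$$
-\frac{2I_3}{(4\pi)^3}\,J[\sigma],\qquad
J[\sigma]=\int\frac{d^2z_1\,d^2z_2\,d^2z_3}{|z_{12}z_{13}z_{23}|^2}.
\tag{10}
$$

The function $\sigma$ enters only through the condition that all physical distances exceed $a_0$.

Under a variation $\delta\sigma$, only configurations with one pair at the cutoff distance contribute. Let this pair be $z_1,z_2$. The remaining integral is

$$
\int\frac{d^2z_3}{|z_{13}|^2|z_{23}|^2},
$$

taken over the whole plane except for two small discs around $z_1$ and $z_2$. It converges at infinity, and it depends on $\sigma$ only through the shape of those discs.

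The variation of $J$ is therefore local. Covariance and dimensional analysis give

$$
\delta J=\int d^2w\,\delta\sigma\,\big[\alpha_0a_0^{-2}+\alpha_1\mathcal R+O(a_0^2)\big],
\tag{11}
$$

where $\mathcal R$ is the curvature and $\alpha_0,\alpha_1$ do not depend on the geometry. This is a low-order instance of the local RG argument of Ref. [19].

The first term is proportional to the area and cancels in $Z_n/Z_1^n$. The second has exactly the form of the Weyl anomaly. At third order, the perturbation thus shifts the coefficient of the anomaly by the same amount on every surface that is conformally a sphere. Within a distance $a_0$ of the branch points, one obtains only a constant and the power corrections of Sect. II A.

The anomaly determines both the Calabrese–Cardy formula and the Casimir energy of the ring. Consequently $A_3$ can be read off from the Casimir energy.

For a marginal perturbation $\sum_a\lambda_a\int O_a$ with three-point coefficients $C_{abc}$, the central charge defined by the Casimir energy shifts by $2\pi^3\sum_{abc}C_{abc}\lambda_a\lambda_b\lambda_c$ [15]. With $\lambda_a=g_a/4\pi$ and Eq. (5),

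$$
A_3=\frac{2\pi^3\cdot6\cdot2}{(4\pi)^3}=\frac38 .
\tag{12}
$$

This agrees with the known ground-state energy of the Heisenberg chain [16,17].

## III. Renormalization-Group Approach

### A. Flow equations

Let $\beta_a=dg_a/d\ln L$. The symmetries of Sect. II B allow only the terms $g_2g_3$, $g_1^3$ and $g_1(g_2^2+g_3^2)$ in $\beta_1$ through cubic order. Their coefficients are fixed as follows.

- The one-loop formula $d\lambda_c/d\ln L=-\pi\sum_{ab}C_{abc}\lambda_a\lambda_b$ gives the term $-g_2g_3$.
- The term $g_1^3$ is absent, because a single $O_a$ is exactly marginal.
- The known isotropic flow $\beta=-g^2-g^3/2$ [16,17] fixes the last coefficient to be $-1/4$.

We obtain

$$
\beta_\parallel=-g_\perp^2\big(1+\tfrac12g_\parallel\big),\qquad
\beta_\perp=-g_\parallel g_\perp-\tfrac14g_\perp\big(g_\parallel^2+g_\perp^2\big).
\tag{13}
$$

Both $\ln|g_\parallel^2-g_\perp^2|$ and $\ln(1+g_\parallel/2)$ have derivative $-g_\perp^2/2$ along this flow. Therefore

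$$
\delta=\frac{g_\parallel^2-g_\perp^2}{1+g_\parallel/2}
\tag{14}
$$

is conserved. It is positive in the SF and negative in the MI. Near the transition we write $\delta=\delta'(t-t_c)$ with $\delta'>0$.

The second constant of integration is a nonuniversal length $L_0(t)$. We define

$$
l=\ln(L/L_0),\qquad \kappa=\frac{d\ln L_0}{dt}\Big|_{t_c}.
$$

Since $dI_3/dl=-I_4+O(g^5)$, the term $A_4I_4$ in Eq. (9) amounts to multiplying $L_0$ by a constant. We absorb it, which leaves $\kappa$ unchanged. Then

$$
c^*=1+\tfrac38\,g_\parallel g_\perp^2+O(g^5).
\tag{15}
$$

### B. An identity on the separatrix

The following argument does not truncate the perturbation series. Write

$$
c^*=F(g_1,g_2,g_3;L/\Lambda),
$$

where the couplings are now those at the reference length $\Lambda$. They depend on $t$ but not on $L$. RG invariance and the chain rule give

$$
\frac{\partial c^*}{\partial\ln L}=\sum_a\beta_a\frac{\partial F}{\partial g_a},\qquad
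\frac{\partial c^*}{\partial t}=\sum_a\frac{dg_a}{dt}\frac{\partial F}{\partial g_a}.
\tag{16}
$$

By permutation symmetry, the diagonal $g_1=g_2=g_3>0$ is an RG trajectory to all orders. It flows into the origin, so it is the KT separatrix.

The function $F$ is symmetric in its first three arguments. On the diagonal, the three derivatives $\partial F/\partial g_a$ are therefore equal, and they factor out of both sums in Eq. (16). Hence

$$
\boxed{\ \frac{\partial c^*}{\partial t}=-\kappa\,\frac{\partial c^*}{\partial\ln L}\quad\text{at }t=t_c\ },\qquad
\kappa=-\frac{\sum_a dg_a/dt}{\sum_a\beta_a}.
\tag{17}
$$

The constant is independent of $L$. It coincides with the $\kappa$ of Sect. III A, as Eq. (22) below confirms.

The interpretation is simple. A change of $t$ has an SU(2)-singlet part and a spin-two part. Only the spin-two part drives the transition, and the entropy does not respond to it at first order. The singlet part merely rescales lengths.

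## IV. Results and Discussion

### A. Von Neumann entanglement entropy

At one loop, Eq. (13) has the solution

$$
g_\parallel=\sqrt\delta\,\coth(\sqrt\delta\,l),\qquad g_\perp=\frac{\sqrt\delta}{\sinh(\sqrt\delta\,l)}.
\tag{18}
$$

In the MI, $\sqrt\delta$ is imaginary and the couplings diverge at $l=\pi/\sqrt{|\delta|}$. Comparison with Eq. (2) gives $b=\pi/\sqrt{\delta'}$.

Inserting Eq. (18) into Eq. (15), we find the scaling form

$$
c^*=1+\frac{3}{8l^3}\,\Phi(\sqrt\delta\,l),\qquad
\Phi(s)=\frac{s^3\cosh s}{\sinh^3s}=1-\frac{s^4}{15}+O(s^6).
\tag{19}
$$

It applies in both phases as long as the running couplings are small. A term $s^2$ would shift the maximum by $O(1/l^2)$. It is absent, as Eq. (17) requires.

The maximum of Eq. (19) is unique. To see this, let $W=\partial_\delta I_3/\partial_lI_3$. With $s=\sqrt\delta\,l$, Eq. (18) gives

$$
W=\frac1{2\delta^{3/2}}\left[s-\frac{3\sinh2s}{4+2\cosh2s}\right],\qquad
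\frac{\partial W}{\partial l}=\frac{2\delta}{(g_\perp^2+2g_\parallel^2)^2}.
\tag{20}
$$

Since $W$ vanishes at $l=0$, it has the sign of $\delta$. Moreover $\partial_lI_3=-I_4<0$. At fixed $l$, therefore, $c^*$ increases with $\delta$ in the MI and decreases with $\delta$ in the SF. This accounts for the peak observed in Ref. [11].

### B. Position of the maximum

We now include the two-loop terms. Put $x=g_\parallel$. Eqs. (13) and (14) give

$$
I_3=x^3-\delta\Big(x+\frac{x^2}2\Big),\qquad
\frac{dl}{dx}=-\frac1{(1+x/2)\,[x^2-\delta(1+x/2)]}.
$$

Expanding in $\delta$ and integrating yields

$$
l=\frac1x+\frac12\ln\frac{x}{1+x/2}+\frac{\delta}{3x^3}+\delta^2\Big(\frac1{5x^5}+\frac1{8x^4}\Big)+O(\delta^3).
\tag{21}
$$

Let $g$ be the solution for $\delta=0$, so that $g\simeq1/l$, and let $P=1+g/2$. Then $dg/dl=-Pg^2$. Inverting Eq. (21) at fixed $l$ gives

$$
x=g+\frac{P}{3g}\,\delta+\frac P{g^3}\Big(\frac g{24}-\frac1{45}\Big)\delta^2+O(\delta^3).
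$$

When we insert this into $I_3$, the term linear in $\delta$ cancels:

$$
c^*=1+\frac38g^3-\frac{P\,(1+5g/8)}{40\,g}\,\delta^2+O(\delta^3).
\tag{22}
$$

The three-loop flow and the $O(g^5)$ terms in Eq. (15) change the two displayed corrections by relative amounts $O(g^2)$. By Eq. (17), they cannot produce a term linear in $\delta$, apart from one that is absorbed into $L_0(t)$.

The hopping enters Eq. (22) through $\delta$ and through $L_0$. Thus

$$
\frac{\partial c^*}{\partial t}=\frac98\,\kappa Pg^4-\frac{P(1+5g/8)}{20\,g}\,\delta'^2\,(t-t_c)+\dots
\tag{23}
$$

At the zero of this expression, the scaling variable $\delta/g^2$ is $O(g^3)$. Higher powers of $\delta$ are therefore negligible. Using $\delta'=\pi^2/b^2$ and restoring the power corrections, we obtain

$$
\boxed{\ t_{\max}-t_c=\frac{45\,\kappa b^4}{2\pi^4}\,\frac{g^5}{1+5g/8}\,\big[1+O(g^2)\big]+O(L^{-2}\ln^pL)\ }.
\tag{24}
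$$

The maximum converges as $1/\ln^5L$, or faster if $\kappa$ happens to vanish.

For comparison, consider the condition that the running Luttinger parameter equals 2. This means $g_\parallel=0$, which by Eq. (18) occurs at $t-t_c=-b^2/(4l^2)$. The maximum of $c^*$ is closer to the transition by three powers of $\ln L$.

A polynomial extrapolation in $1/L$ can mimic the last term of Eq. (24), but it does not describe the first. The first term can be included without fitting $L_0$, because the height of the peak measures the running coupling:

$$
g=\Big[\tfrac83\,(c^*_{\max}-1)\Big]^{1/3}\big[1+O(g^2)\big].
\tag{25}
$$

Asymptotically, $t_{\max}$ is a linear function of $(c^*_{\max}-1)^{5/3}$, with intercept $t_c$. By Eq. (22), the curvature of the peak also determines $\delta'$, and hence the constant $b$ in the Mott gap.

### C. Crossing criterion

The remaining logarithmic bias can be removed completely. Define

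$$
R(L,t)=\frac{\partial c^*/\partial t}{\partial c^*/\partial\ln L}.
\tag{26}
$$

The size derivative can be taken as a centered difference between $L-2$ and $L+2$, which adds only a power correction.

The method of Refs. [11,12] looks for the zero of $R$. Eq. (17) shows instead that $R(L,t_c)=-\kappa$ for all $L$, to all orders in the marginal couplings. **The curves $R(L,t)$ for different sizes intersect at $t_c$.**

The intersection is transversal, because Eq. (22) gives

$$
R(L,t)=-\kappa+\frac{2\delta'^2}{45}\,\frac{1+5g/8}{g^5}\,(t-t_c)+\dots,
\tag{27}
$$

and the slope increases with $L$.

It is also the only intersection in the scaling region. At one loop, $R=-d\ln L_0/dt+W\,d\delta/dt$. By Eq. (20), $\partial R/\partial\ln L$ then has the sign of $t-t_c$.

Let $t_\times(L)$ be the solution of $R(L,t)=R(2L,t)$. Only the terms omitted in Sect. II A can displace it from $t_c$. The denominator of Eq. (26) is of order $l^{-4}$, and the difference of the two slopes is of order $l^4$. These factors change only the power of the logarithm, so

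$$
\boxed{\ t_\times(L)-t_c=O(L^{-2}\ln^{p'}L)\ }
\tag{28}
$$

for some fixed $p'$. The three criteria compare as follows.

| Criterion | Leading error in $t_c$ |
|---|---|
| Running Luttinger parameter equal to 2 | $\propto1/\ln^2L$ |
| Maximum of $c^*$ | $\propto1/\ln^5L$ |
| Crossing of $R$ | $L^{-2}$, up to logarithmic factors |

The derivation of Eq. (17) used only RG invariance and the symmetries of Sect. II B. It therefore also applies to $c(\ell)=3\ell\,dS/d\ell$ in an infinite chain, with $\ell$ in place of $L$. There, all block lengths are available from a single ground state.

### D. Comparison with the XXZ chain

Eq. (17) can be checked exactly in the spin-$\frac12$ XXZ ring of even length. Its KT point is the isotropic point $J_z=1$, where the ground state is a nondegenerate singlet.

The perturbation $\sum_jS^z_jS^z_{j+1}$ is one third of the isotropic Hamiltonian plus a spin-two operator. The first part leaves the ground state unchanged. The second changes the reduced density matrix $\varrho$ by a spin-two operator $\delta\varrho$. Since $\varrho$ is rotationally invariant,

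$$
\delta S=-\mathrm{Tr}(\delta\varrho\,\ln\varrho)=0 .
$$

Thus $\partial c^*/\partial J_z=0$ at $J_z=1$ for every $L$. This is Eq. (17) with $\kappa=0$. A similar extremum is known for the concurrence [20].

In the Bose–Hubbard model the SU(2) symmetry is only emergent, and nothing forces $\kappa$ to vanish. This is why the maximum drifts while the crossing point does not.

The exact XXZ gap behaves as $\exp[-\pi^2/\sqrt{8(J_z-1)}]$ [21], so that $\delta=8(1-J_z)/\pi^2$. Eq. (22) then predicts, without adjustable parameters,

$$
\frac{\partial^2c^*}{\partial J_z^2}\Big|_{J_z=1}\simeq-\frac{16}{5\pi^4}\,\ln L\qquad(L\to\infty).
\tag{29}
$$

## V. Summary

We derived the finite-size behavior of the entanglement central charge near the tips of the Mott lobes. Its scaling function, Eq. (19), has a single maximum. The maximum approaches the transition as $1/\ln^5L$, with the amplitude and first correction given in Eq. (24). This explains why the method of Ejima *et al.* is unusually accurate, and it supplies the extrapolation law that their polynomial fit lacks.

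The identity (17) removes the logarithmic bias to all orders. The resulting crossing criterion has an error of order $L^{-2}$, up to logarithmic factors. Its convergence is thus a power law, as in level spectroscopy, but it uses only ground-state entropies at fixed filling and with periodic boundary conditions.

We have not performed numerical calculations and give no new value of $t_c$. The results are asymptotic. Because $\partial c^*/\partial\ln L$ is small, the power corrections may dominate at the sizes $L\le64$ used in Ref. [11]. Numerical data are needed to determine the size at which the asymptotic regime begins.
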